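\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{AssL}{Assumption (Law$_K$)}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\X{\mathbb{X}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Rcal{\mathcal{R}}
\def\Pcal{\mathcal{P}}
\def\Jcal{\mathcal{J}}
\def\Gcal{\mathcal{G}}
\def\Bcal{\mathcal{B}}
\def\Ecal{\mathcal{E}}
\def\Mp{C_\varphi}
\def\un{\mathbf{1}}

\title[A reflection principle for partial sums of trace functions]{A reflection principle for the maximum of partial sums in families of trace functions}
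\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebreton \cite{Leb26} found the asymptotic behaviour of the logarithm of the tail of the maximum of partial sums, for families of $m$-periodic functions satisfying a moment assumption and a tightness assumption.

We obtain an asymptotic formula for the tail itself. It needs no tightness assumption, and it holds in a range which we show to be optimal up to an additive constant. The tail of the maximum is the tail of the half sum times an explicit factor, slightly larger than $2$, which comes from Brownian motion in a wedge. The relative error decays exponentially with the distance to the ends of the range.

We also find the exact scale and the limit law, a $\chi^2$ law, of the distance between $m/2$ and the point where a large maximum is attained.
\end{abstract}

\maketitle

\section{Introduction}

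\subsection{Introduction}
Write $e(x)=e^{2\pi i x}$ and $e_m(n)=e(n/m)$. To an $m$-periodic function $\varphi:\Z\to\C$ we attach
\[
\M(\varphi):=\max_{t\in[0,1]}\Big|\frac1{\sqrt m}\sum_{0\le n\le mt}\varphi(n)\Big|,
\qquad
\widehat\varphi(h):=\frac1{\sqrt m}\sum_{n\in\Z/m\Z}\varphi(n)e_m(-hn).
\]
When $\widehat\varphi$ is bounded, the P\'olya--Vinogradov inequality gives $\M(\varphi)\ll\log m$. For the usual arithmetic examples one expects $\log\log m$, and the main evidence comes from the distribution of $\M(\varphi)$ in families. For Dirichlet characters, this distribution was studied by Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK18}.

Consider the Birch family $\varphi_a(n)=e_p(n^3+an)$, and let $\Ncal_p(V)$ be the proportion of $a\in\F_p^*$ with $\M(\varphi_a)>V$. Kowalski and Sawin \cite{KS16} showed that the partial sums converge in law to a random Fourier series, whose maximum has a doubly exponential tail. Lamzouri \cite{Lam20} proved the uniform lower bound $\Ncal_p(V)\ge\exp(-(A_0+o(1))e^{\pi V/2})$, with an explicit constant $A_0$. Autissier, Bonolis and Lamzouri \cite{ABL21} proved an upper bound of the same shape with another constant. Lebreton \cite{Leb26} then matched the constants:
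\begin{equation}\label{eq Leb}
\log\Ncal_p(V)=-A_0e^{\pi V/2}\big(1+O(1/V)\big)
\end{equation}
for $V_0\le V\le\frac2\pi(\log\log p-2\log\log\log p)-V_0$.

This determines $\Ncal_p(V)$ up to a factor $\exp(O(e^{\pi V/2}/V))$. We determine it up to a factor $1+o(1)$. A special case of our results is that
\begin{equation}\label{eq Birch}
\Ncal_p(V)\sim\frac{64}{\pi^{5/2}A_0^2}\,V^{3/2}e^{-\pi V}\exp\Big(-A_0\,e^{\frac\pi2\sqrt{V^2-1}}\Big)
\end{equation}
as soon as $V\to\infty$ and $\frac2\pi\log\log p-V\to\infty$. The same formula holds for the Kloosterman family $e_p(an+\overline n)$, which is not covered by the upper bounds of \cite{ABL21,Leb26}.

\subsection{Main results}
Let $\{\varphi_a\}_{a\in\Omega_m}$ be a finite family of $m$-periodic functions, and put $S_m(a,t):=m^{-1/2}\sum_{0\le n\le mt}\varphi_a(n)$. Let $\Ncal_m(V)$ be the proportion of $a\in\Omega_m$ with $\M(\varphi_a)>V$, and $N_m(1/2,V)$ the proportion with $|S_m(a,1/2)|>V$. Our only assumption depends on a parameter $1\le K\le\log m$.

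\begin{AssL}
There is a symmetric random variable $\X$ with values in $[-\Mp,\Mp]$ such that:
\begin{itemize}
\item $\P(\X>\Mp-\varepsilon)\gg\varepsilon^{C_2}$ for $0<\varepsilon\le1$;
\item $\widehat{\varphi_a}(h)\in[-\Mp,\Mp]$ for all $a$ and $h$;
\item if $(\X(h))_{h\in\Z}$ are independent copies of $\X$, then for $k\le K$ and $h_1,\dots,h_k\in(-m/2,m/2]$,
\begin{equation}\label{eq moments}
\frac1{|\Omega_m|}\sum_{a\in\Omega_m}\widehat{\varphi_a}(h_1)\cdots\widehat{\varphi_a}(h_k)=\E[\X(h_1)\cdots\X(h_k)]+O\big(C_1^km^{-1/2}\big).
\end{equation}
\end{itemize}
\end{AssL}

The case $K=\log m/\log\log m$ is Assumption (Law) of \cite{Leb26}. For Birch sums, Kloosterman sums and quadratic Gauss sums one can take $K=\frac12\log m$; see Section~\ref{sec examples}. All constants below may depend on the law of $\X$ and on the constants in the assumption, but not on $m$, $K$ or $V$. The letter $c$ denotes a positive constant which may change from line to line.

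For $V>\Mp$, define
\[
W:=\sqrt{V^2-\Mp^2/4},\qquad \beta:=\arcsin\frac{\Mp}{2V},\qquad \lambda:=\frac{\pi}{\pi-2\beta},
\]
and the \emph{reflection factor}
\[
\Rcal(V):=\frac{2\lambda}{\sin(\pi\lambda/2)}=2+\frac{2\Mp}{\pi V}+O\Big(\frac1{V^2}\Big).
\]
Let $\Lambda(x):=2\sum_{h\ge1,\ h\text{ odd}}\log\E[e^{x\X/(\pi h)}]$, let $r>0$ be the solution of $\Lambda'(r)=W$, and put
\[
\Pcal(V):=\frac{4\,e^{\Lambda(r)-rW}}{r\sqrt{2\pi\Lambda''(r)}}\;\E\Big[\exp\Big(-\frac{r\Mp(\Mp-\X)}{4W}\Big)\Big].
\]

\begin{thm}\label{thm main}
Assume {\rm(Law$_K$)}. There are constants $V_0,c>0$ such that, for
\begin{equation}\label{eq range}
V_0\le V\le\frac{\Mp}{\pi}\log K-V_0,
\end{equation}
we have
\[
\Ncal_m(V)=\Rcal(V)\,\Pcal(V)\big(1+O(\varepsilon)\big)
\quad\text{and}\quad
N_m(1/2,V)=\Pcal(V)\big(1+O(\varepsilon)\big),
\]
where $\varepsilon:=e^{-cV}+\big(e^{\pi V/\Mp}/K\big)^{1/5}$.
\end{thm}

To make the main term explicit, let $\gamma$ be Euler's constant and set
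\[
I_\X:=\frac1{\Mp}\int_0^\infty\big(\log\E[e^{u\X}]-\Mp u\un_{u\ge1}\big)\frac{du}{u^2},\qquad
A_0:=\frac{\Mp}{2}e^{-\gamma-1-I_\X},
\]
\[
\Jcal=\Jcal(V):=A_0\,e^{\pi W/\Mp}.
\]

\begin{cor}\label{cor explicit}
Assume {\rm(Law$_K$)}. In the range \eqref{eq range} we have
\begin{equation}\label{eq log}
\log\Ncal_m(V)=-A_0\exp\Big(\frac{\pi}{\Mp}\sqrt{V^2-\Mp^2/4}\Big)+O(V).
\end{equation}
Suppose moreover that, for some $b,\delta>0$ and $\alpha\ge0$,
\begin{equation}\label{eq edge}
\E[e^{-x(1-\X/\Mp)}]=b\,x^{-\alpha}\big(1+O(x^{-\delta})\big)\qquad(x\to\infty).
\end{equation}
Then
\[
\Ncal_m(V)=\Rcal(V)\,\frac{4b}{\sqrt{2\pi\Jcal}}\Big(\frac{8W}{\pi\Mp\Jcal}\Big)^{\alpha}e^{-\Jcal}\big(1+O(\varepsilon)\big).
\]
\end{cor}

For the Sato--Tate law we have $\Mp=2$, $\alpha=3/2$ and $b=\sqrt{2/\pi}$, which gives \eqref{eq Birch}.

Theorem 1.1 of \cite{Leb26} is the general form of \eqref{eq Leb}. It assumes (Law) and a bound for short sums, called (Tightness), and it holds for $V\le\frac{\Mp}\pi(\log\log m-2\log\log\log m)-V_0$. Under (Law) alone, \eqref{eq log} reduces its error term from $O(e^{\pi V/\Mp}/V)$ to $O(V)$, and replaces $2\log\log\log m$ by $\log\log\log m$. Since $\Jcal=A_0e^{\pi V/\Mp}(1-\frac{\pi\Mp}{8V}+O(V^{-2}))$, it also shows that the term $O(1/V)$ in \eqref{eq Leb} is really present.

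One would like such formulas to hold for all $V$ up to the largest value of $\M(\varphi_a)$. Under (Law$_K$) this is false: they can fail at a bounded distance from the end of our range.

\begin{thm}\label{thm optimal}
Let $K\le\log m$ be large. There are a family satisfying {\rm(Law$_K$)}, with $\X$ uniform on $\{\pm1\}$ and no error term in \eqref{eq moments}, and a number $V=\frac1\pi\log K+O(1)$, such that $\Ncal_m(V)\ge e^{-\Jcal(V)/2}$.
\end{thm}

\begin{rem}
The range is also optimal up to a constant for each arithmetic family of Section~\ref{sec examples}, since $\Ncal_m(V)$ cannot lie strictly between $0$ and $1/|\Omega_m|$. We do not obtain an upper bound for $\max_a\M(\varphi_a)$ in these families. We have not tried to optimize the exponents in $\varepsilon$.
\end{rem}

Let $t_a$ be any point with $|S_m(a,t_a)|=\M(\varphi_a)$. Lebreton \cite[Theorem 1.2]{Leb26} showed that $t_a=1/2+O(V^{-1/5})$ for most $a$ with $\M(\varphi_a)>V$. The true scale is $e^{-2\pi V/\Mp}$.

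\begin{thm}\label{thm structure}
Assume {\rm(Law$_K$)} and \eqref{eq range}, and choose $a$ uniformly among the elements with $\M(\varphi_a)>V$. With probability $1-O(\exp(-e^{cV}))$ we have, for some choice of the two signs,
\[
S_m(a,t_a)=\pm\Mp/2\pm iW+O(\Jcal^{-3/4}).
\]
If $V\to\infty$ and $\frac{\Mp}\pi\log K-V\to\infty$, then
\[
\Big(\frac{\pi\Jcal}{\Mp}\big(\M(\varphi_a)-V\big),\ \frac{\pi^2\E[\X^2]\,\Jcal^2}{2\Mp^2}\,\Big|t_a-\frac12\Big|\Big)
\]
converges in law to a pair of independent variables. The first is exponential of mean $1$, and the second is the square of a standard Gaussian.
\end{thm}

Let us describe the proof and its sources. The model is that of \cite{KS16}, and the use of Laplace transforms in this problem comes from \cite{Lam20,ABL21}. The convexity comparison with $t=1/2$ in Section~\ref{sec away} is a variant of Lebreton's, which builds on \cite[Lemma 4.2]{ABL21}. We sharpen it enough to confine $t$ to a very short window. After an exponential change of measure as in \cite{BR60}, the path in this window is a planar Brownian motion with drift on one side of $1/2$, and its mirror image on the other. This produces a wedge, and $\Rcal(V)$ plays the role of the constants of Pickands and Piterbarg for Gaussian processes \cite{Pit96}.

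To pass from the model to the family we use polynomial majorants, as is usual in the study of bounded independence \cite{DGJSV10}. We build them separately on dyadic blocks of frequencies, which avoids any loss in the range. Tightness is avoided by averaging over $t$ before using \eqref{eq moments}, in the spirit of the sliding sums of \cite{FKMRRS17}.

\section{Estimates for the probabilistic model}

\subsection{Probabilistic model and saddle point}
Dividing $\varphi_a$, $\X$ and $V$ by $\Mp$ changes none of $\Rcal$, $\Pcal$, $\Jcal$, because $I_{\X/\Mp}=I_\X-\log\Mp$. So from now on $\Mp=1$, and $V$ is large.

Put $\sigma^2=\E[\X^2]$, $g(x)=\log\E[e^{x\X}]$ and $q(x)=x-g(x)$. Let $\E_x$ be the expectation for the law of $\X$ weighted by $e^{x\X-g(x)}$. The function $g$ is even, $0<g''\le1$, $g''(0)=\sigma^2$, and $g'''$ is bounded.

\begin{lem}\label{lem Lambda}
For $x\ge0$ we have
\begin{equation}\label{eq tilt}
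0\le q(x)\ll\log(1+x),\qquad \E_x\big[x^3(1-\X)^3\big]\ll\log^3(1+x).
\end{equation}
For $x\ge2$ we have $x^2\Lambda''(x)=x/\pi+O(\log^4x)$ and
\[
\Lambda(x)=\frac x\pi\Big(\log\frac{2x}\pi+\gamma+I_\X\Big)+\Ecal(x),\qquad \Ecal(x)\ll\log x.
\]
Under \eqref{eq edge}, $\Ecal(x)=\alpha\log2+O(x^{-c})$.
\end{lem}

The bound $\Ecal(x)\ll\log^2x$ is \cite[Proposition 5.2]{ABL21}.

\begin{proof}
For $x\le1$, \eqref{eq tilt} is trivial. For $x\ge1$ we have $e^{-q(x)}\ge e^{-1}\P(\X>1-1/x)\gg x^{-C_2}$, and the weighted probability of $x(1-\X)>y$ is at most $e^{q(x)-y}$. This proves \eqref{eq tilt}. It follows that $x^j|q^{(j)}(x)|\ll\log^j(1+x)$ for $j=1,2,3$.

Let $f(y)=q(x/\pi y)$, a decreasing function of $y$. As $N\to\infty$,
\[
\sum_{\substack{0<h<2N\\ h\text{ odd}}}\frac2h=\log4N+\gamma+o(1),\qquad
\int_0^{2N}f(y)\,dy=\frac x\pi\Big(\log\frac{2\pi N}{x}-I_\X\Big)+o(1).
\]
Hence
\[
\Ecal(x)=\sum_{h\ge1,\ h\text{ odd}}\Big(\int_{h-1}^{h+1}f(y)\,dy-2f(h)\Big),
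\]
which is $O(\log x)$ by monotonicity.

Under \eqref{eq edge} we may assume $\delta\le1$; take $N=\lceil x^{\delta/3}\rceil$. For $y\le2N$, the function $f(y)$ is a constant minus $\alpha\log y$, up to $O((N/x)^\delta)$. By Stirling's formula, the terms $h<2N$ give $\alpha\log2+O(x^{-\delta/3})$. Since $f''(y)\ll y^{-2}\log^2x$ for $y\ge1$, the other terms give $O(N^{-1}\log^2x)$.

Finally, $x^2\Lambda''(x)=2\sum_{h\ge1\text{ odd}}p(h)$, where $p(y)=(x/\pi y)^2g''(x/\pi y)$. We have $\int_0^\infty p=\frac x\pi\int_0^\infty g''=\frac x\pi$, and $p(y)+y|p'(y)|\ll\log^2(1+x/y)+\log^3(1+x/y)$. Comparing the sum with the integral completes the proof.
\end{proof}

Put
\[
s:=r/\cos\beta,\qquad J:=rW-\Lambda(r),\qquad \Sigma^2:=r^2\Lambda''(r).
\]
For $x=\pi\Jcal y\ge2$, the lemma gives $xW-\Lambda(x)=\Jcal\, y(1-\log y)-\Ecal(x)$. The left side is maximal at $x=r$, and $y(1-\log y)$ is maximal at $y=1$. Comparing these two points, we get
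\begin{equation}\label{eq saddle}
r=\pi\Jcal\big(1+O(\Jcal^{-1/3})\big),\qquad \Sigma^2=\Jcal\big(1+O(\Jcal^{-1/3})\big),\qquad J=\Jcal+O(V),
\end{equation}
and $J=\Jcal-\alpha\log2+O(\Jcal^{-c})$ under \eqref{eq edge}. In particular $s\asymp J\asymp\Sigma^2\asymp e^{\pi V}$, and
\begin{equation}\label{eq P}
\Pcal(V)=\frac{4\,e^{-J-q(r/4W)}}{\sqrt{2\pi}\,\Sigma}=e^{-J}s^{O(1)}.
\end{equation}
Corollary~\ref{cor explicit} follows by inserting these estimates in Theorem~\ref{thm main}, with $V_0$ large enough.

We now fix the parameters
\[
T:=\lfloor s^{1/100000}\rfloor,\qquad U:=\frac{2T}{\sigma^2s^2},\qquad Q:=\min\big(T,(K/s)^{1/5}\big).
\]
By taking $V_0$ large in \eqref{eq range}, we can assume that $Q$ exceeds any given constant. Also $1/Q\ll\varepsilon$. Let $L$ be the power of $2$ in $[Q^2s,2Q^2s)$, and let $H:=L^{301}$.

Write $\langle z,z'\rangle=\Re(z\overline{z'})$ and $n_\theta=\sin\theta+i\cos\theta$, so that $Vn_\beta=\frac12+iW$. Let $\gamma(h,t)=\int_0^te(hx)\,dx$. For variables $y_h\in[-1,1]$ we define
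\[
F(t):=\sum_{|h|<H}\gamma(h,t)y_h,\qquad \xi:=s\big(\langle F(1/2),n_\beta\rangle-V\big),
\]
\[
Z(v):=s\Big(F\Big(\frac12+\frac{2v}{\sigma^2s^2}\Big)-F\Big(\frac12\Big)\Big)\qquad(0\le v\le T).
\]
Under the sign $\E$, we always take $y_h=\X(h)$. Note that $\gamma(h,1/2)$ equals $1/2$ for $h=0$, equals $i/(\pi h)$ for odd $h$, and vanishes otherwise. The increments
\[
\delta_h(u):=\gamma(h,1/2+u)-\gamma(h,1/2)=(-1)^h\gamma(h,u)
\]
satisfy $|\delta_h(u)|\le\min(|u|,1/|h|)$ and the mirror symmetry
\begin{equation}\label{eq mirror}
\langle\delta_h(-u),n_\theta\rangle=\langle\delta_h(u),n_{-\theta}\rangle.
\end{equation}

\begin{lem}\label{lem increments}
Let $0\le u,u'\le1/2$, $z,z'\in\C$, $\theta\in\R$ and $c_h=s\langle\gamma(h,1/2),n_\theta\rangle$. Then
\begin{gather*}
\sum_{h\in\Z}\langle\delta_h(u),z\rangle\langle\delta_h(u'),z'\rangle=\tfrac12\min(u,u')\langle z,z'\rangle,\qquad
\sum_{h\in\Z}|g''(c_h)-\sigma^2|\ll s,\\
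\sum_{h\in\Z}g'(c_h)\delta_h(u)=-\tfrac i2\,\sigma^2su\cos\theta+O(u+s^2u^2).
\end{gather*}
\end{lem}

\begin{proof}
By Parseval's formula, $\sum\delta_h(u)\overline{\delta_h(u')}=\min(u,u')$ and $\sum\delta_h(u)\delta_h(u')=0$. This gives the first claim. The second follows from $g''(x)-\sigma^2\ll\min(1,x^2)$.

In the third sum, $h=0$ contributes $O(u)$. Pairing $h$ with $-h$, the other terms give
\[
-i\sum_{h\ge1,\ h\text{ odd}}g'\Big(\frac{s\cos\theta}{\pi h}\Big)\frac{1-\cos2\pi hu}{\pi h}.
\]
Insert $g'(x)=\sigma^2x+O(\min(|x|,|x|^3))$. The error is $\ll\sum_h\min(s/h,s^3/h^3)hu^2\ll s^2u^2$. For the main term, use $\sum_{h\ge1\text{ odd}}(1-\cos2\pi hu)/(\pi h)^2=u/2$.
\end{proof}

\subsection{The Laplace transform away from $t=1/2$}\label{sec away}

\begin{pro}\label{pro away}
If $t\in[0,1]$, $|t-1/2|\ge U$ and $\theta\in\R$, then
\[
\Gamma(t,\theta):=\sum_{h\in\Z}g\big(s\langle\gamma(h,t),n_\theta\rangle\big)\le sV-J-T/4 .
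\]
\end{pro}

Since $g$ is even, we can assume $|\theta|\le\pi/2$. For $h\ne0$ and $x=2\pi ht$, put
\[
a_h:=\pi|h|\,|\langle\gamma(h,t),n_\theta\rangle|=\tfrac12|\sin\theta\sin x+\cos\theta(1-\cos x)|\in[0,1].
\]
We need the following inequality.

\begin{lem}\label{lem convex}
For $t\in[0,1]$ and $|\theta|\le\pi/2$,
\[
\Gamma(t,\theta)\le s|\theta|+(1-c\theta^2)\Lambda(s)-c\sum_{h\ge s}a_h(1-a_h)\frac{s^2}{h^2}.
\]
\end{lem}

\begin{proof}
The term $h=0$ is at most $s|\theta|$. Let $b_h=g(s/\pi h)$. For $0\le a\le1$, convexity gives $g(ax)\le ag(x)$, and even $g(ax)\le ag(x)-ca(1-a)x^2$ when $|x|\le1$. So it is enough to prove
\begin{equation}\label{eq convex}
\sum_{h\ge1}(a_h+a_{-h})b_h\le(1-c\theta^2)\Lambda(s).
\end{equation}

We claim that, for all real $y$,
\begin{equation}\label{eq Fejer}
\sum_{h\ge1}b_h\le\Lambda(s),\qquad \sum_{h\ge1}b_h(1-\cos hy)\le\Lambda(s).
\end{equation}
The first bound holds because $b_h$ decreases. For the second, the sequence $hb_h$ is convex and tends to $0$. Hence it is a combination, with nonnegative coefficients, of the sequences $(N-h)_+$. Moreover
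\[
\frac{d}{dy}\sum_{1\le h<N}\frac{N-h}{h}(1-\cos hy)=\frac{N\sin y-\sin Ny}{4\sin^2(y/2)}\ge0\qquad(0<y\le\pi).
\]
So the second sum in \eqref{eq Fejer} is largest at $y=\pi$, where it equals $\Lambda(s)$.

Now $a_h+a_{-h}=\max\big(|\sin\theta\sin x|,\cos\theta(1-\cos x)\big)$. Suppose that $\cos\theta\ge1/2$, and let $\eta=\sin^2\theta/(4\cos\theta)$, so that $\eta\le\cos\theta$. By the inequality of arithmetic and geometric means,
\[
a_h+a_{-h}\le\cos\theta(1-\cos x)+\eta(1+\cos x)=2\eta+(\cos\theta-\eta)(1-\cos x).
\]
Since $\cos\theta+\eta\le1-\frac14(1-\cos\theta)$, \eqref{eq Fejer} gives \eqref{eq convex}. If $\cos\theta\le1/2$, then
\[
a_h+a_{-h}\le\max\Big(1-\frac{\cos^2x}2,\frac{1-\cos x}2\Big)\le\frac9{16}+\frac{1-\cos x}4+\frac{1-\cos2x}8,
\]
and \eqref{eq Fejer} bounds the left side of \eqref{eq convex} by $\frac{15}{16}\Lambda(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro away}]
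Let first $|\theta|\le\pi/3$. We expand $\Lambda$ at $r=s\cos\beta$, using $\Lambda''\ll1/s$ on $[s/2,s]$. Since $V$ is large,
\begin{align}
\Gamma(1/2,\theta)&\le\tfrac s2|\sin\theta|+\Lambda(s\cos\theta)
=-J+sV\cos(|\theta|-\beta)+O\big(s(|\theta|-\beta)^2\big)\notag\\
&\le sV-J-\tfrac14sV(|\theta|-\beta)^2.\label{eq half}
\end{align}
The case $\theta=0$ gives $\Lambda(s)\le sV-J-s/(16V)$. So we are done whenever $\Gamma(t,\theta)\le\Lambda(s)$. By Lemma~\ref{lem convex} and $\Lambda(s)\gg s\log s$, this is the case if $|\theta|\ge(\log s)^{-1/2}$.

Assume now $|\theta|<(\log s)^{-1/2}$, and put $u=|t-1/2|$. Taylor's formula, \eqref{eq mirror}, Lemma~\ref{lem increments} and $\sum|\delta_h(u)|^3\ll u^2$ give
\[
\Gamma(t,\theta)-\Gamma(1/2,\theta)=\Big(\frac14-\frac{\cos^2\theta}2\Big)\sigma^2s^2u+O(su+s^3u^2).
\]
If $U\le u\le\epsilon_0/s$, with $\epsilon_0>0$ a small constant, this is at most $-\sigma^2s^2u/8\le-T/4$. We conclude by \eqref{eq half}.

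If $\min(t,1-t)\le\epsilon_0/s$, then $g(x)\le x^2/2$ and Parseval's formula give $\Gamma(t,\theta)\le s+s^2t(1-t)\le\Lambda(s)$.

In the remaining case, the distance from $2t$ to $\Z$ is at least $2\epsilon_0/s$. Summing a geometric series, we get $\sum_{s\le h\le As}\sin^2(2\pi ht)\ge s$ for a large constant $A$. Since $a_h(1-a_h)=\frac14\sin^2(2\pi ht)+O(|\theta|)$, Lemma~\ref{lem convex} gives $\Gamma(t,\theta)\le\Lambda(s)-cs+O(s|\theta|)\le\Lambda(s)$.
\end{proof}

\subsection{The Laplace transform near $t=1/2$}
Let $B(v)$ be a planar Brownian motion started at $0$, with independent coordinates of variance $v$, and with drift $-i\cos\beta$. A \emph{test form} is a finite sum
\[
\ell(Z)=\sum_j\big(\omega_j\Re Z(v_j)+\omega'_j\Im Z(v_j)\big),\qquad \sum_j(|\omega_j|+|\omega'_j|)\le T^{100},
\]
with $v_j\in[0,T]$ and complex coefficients. We have
\begin{equation}\label{eq dh}
\ell(Z)=\sum_{|h|<H}d_hy_h,\qquad |d_h|\le T^{100}s\min(U,1/|h|),
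\end{equation}
and $\E[e^{\ell(B)}]=\exp(O(T^{201}))$.

\begin{pro}\label{pro Gauss}
We have $\E[e^\xi]=\frac14\sqrt{2\pi}\,\Sigma\,\Pcal(V)(1+O(1/s))$. For every test form $\ell$ and every $\tau\in[-Q,Q]$,
\begin{equation}\label{eq Gauss}
\frac{\E[e^{(1+i\tau)\xi+\ell(Z)}]}{\E[e^\xi]}=\E[e^{\ell(B)}]\Big(e^{-\tau^2\Sigma^2/2}\big(1+O(s^{-1/6})\big)+O\big(e^{-s^{1/7}}\big)\Big).
\end{equation}
\end{pro}

\begin{proof}
Write $\xi=\sum_{|h|<H}c_hy_h-sV$. Here $c_0=r/(4W)$, $c_h=r/(\pi h)$ for odd $h$, the other $c_h$ vanish, and $sV=c_0+rW$. Extending any of the sums below to all $h\in\Z$ costs $O(T^{200}s^2/H)$, which is negligible. So the first claim follows from \eqref{eq P}. Let $\Phi(\tau,\ell)$ be the left side of \eqref{eq Gauss}.

Suppose that $|\tau|\le s^{-2/5}$. Under $\E_{c_h}$, the variable $(i\tau c_h+d_h)(\X-g'(c_h))$ is centred and has bounded real part. By \eqref{eq tilt}, its $L^3$ norm is $\ll|\tau|\log(1+|c_h|)+|d_h|$. The cubes of these norms sum to $O(|\tau|^3s+T^{302}/s)$. Taylor's formula therefore gives
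\begin{align*}
\log\Phi(\tau,\ell)={}&i\tau\Big(\sum c_hg'(c_h)-sV\Big)+\sum d_hg'(c_h)\\
&+\frac12\sum(i\tau c_h+d_h)^2g''(c_h)+O(s^{-1/5}).
\end{align*}
Since $\Lambda'(r)=W$, \eqref{eq tilt} and \eqref{eq dh} yield
\[
\sum c_hg'(c_h)-sV\ll\log s,\qquad \sum c_h^2g''(c_h)=\Sigma^2+O(\log^2s),
\]
and $\sum|c_hd_h|\ll T^{101}\log s$. By Lemma~\ref{lem increments} with $\theta=\beta$,
\[
\sum d_hg'(c_h)=\E[\ell(B)]+O(s^{-1/2}),
\]
\[
\sum d_h^2g''(c_h)=\E\big[(\ell(B)-\E[\ell(B)])^2\big]+O(s^{-1/2}).
\]
As $B$ is Gaussian, this proves \eqref{eq Gauss} in this case.

Suppose now that $s^{-2/5}\le|\tau|\le Q$. We have
\[
|\Phi(\tau,\ell)|=\Phi(0,\Re\ell)\prod_{|h|<H}\big|\E_{c_h+\Re d_h}[e^{ix_h\X}]\big|,\qquad x_h=\tau c_h+\Im d_h.
\]
For odd $h\in[Qs,2Qs]$ we have $|\tau|/Q\ll|x_h|\le1$, and the weighted variance of $\X$ is $\gg1$. The corresponding factor is thus at most $\exp(-c\tau^2/Q^2)$. So the product is at most $\exp(-c\tau^2s/Q)\le\exp(-s^{1/6})$. Since $\Phi(0,\Re\ell)=\exp(O(T^{201}))$, \eqref{eq Gauss} follows.
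\end{proof}

\subsection{Brownian motion in a wedge}
Put $\psi(z):=\max(\langle z,n_\beta\rangle,\langle z,n_{-\beta}\rangle)$ and $v_j:=jT^{-8}$. Define
\[
\Psi(Z):=\max_{0\le j\le T^9}\psi(Z(v_j))\ge0,\qquad \Psi_\infty:=\sup_{v\ge0}\psi(B(v)).
\]

\begin{pro}\label{pro wedge}
We have $\E[e^{3\Psi_\infty/2}]\ll1$, $\E[e^{\Psi_\infty}]=\Rcal(V)$, and $\E[e^{\Psi(B)}]=\Rcal(V)+O(1/T)$.
\end{pro}

\begin{proof}
Each of $\langle B,n_{\pm\beta}\rangle$ is a linear Brownian motion with drift $-\cos^2\beta$. Hence
\begin{equation}\label{eq BM tail}
\P(\Psi_\infty\ge x)\le2e^{-2x\cos^2\beta}\le2e^{-7x/4},
\end{equation}
which gives the first claim.

For $x>0$, the set $\{\psi<x\}$ is a wedge of angle $\pi-2\beta=\pi/\lambda$. Move the origin to its vertex. The starting point $z_0$ and the drift $z_1$ then lie on its axis, with $|z_0|=x/\cos\beta$ and $|z_1|=\cos\beta$. The process can be written as $(1+v)\widetilde B(v/(1+v))$, where $\widetilde B$ is a Brownian bridge from $z_0$ to $z_1$ in time $1$. So $\P(\Psi_\infty<x)$ is the probability that this bridge stays in the wedge.

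In polar coordinates, with angles measured from one side, the Dirichlet heat kernel of the wedge at time $1$ is (see \cite{BS97})
\[
\frac{2\lambda}\pi\,e^{-(\rho_0^2+\rho_1^2)/2}\sum_{j\ge1}\mathrm I_{j\lambda}(\rho_0\rho_1)\sin(j\lambda\theta_0)\sin(j\lambda\theta_1),
\]
where $\mathrm I_\nu$ is the modified Bessel function. Dividing by the free kernel, we obtain
\[
\P(\Psi_\infty<x)=4\lambda e^{-x}\sum_{j\ge1,\ j\text{ odd}}\mathrm I_{j\lambda}(x).
\]
For $z>0$ we have $\int_0^\infty e^{-x\cosh z}\,\mathrm I_\nu(x)\,dx=e^{-\nu z}/\sinh z$. Therefore
\[
\int_0^\infty e^{-x\cosh z}\,e^x\,\P(\Psi_\infty\ge x)\,dx=\frac1{\cosh z-1}-\frac{2\lambda}{\sinh z\,\sinh\lambda z}.
\]
By \eqref{eq BM tail}, the left side is holomorphic in a neighbourhood of the strip $|\Im z|\le\pi/2$. At $z=i\pi/2$ the identity reads $\E[e^{\Psi_\infty}]-1=-1+2\lambda/\sin(\pi\lambda/2)$. This is the second claim.

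Outside an event of probability $O(e^{-cT})$, we have $\psi(B(v))\le0$ for all $v\ge T$, and $B$ varies by at most $1/T$ on each $[v_j,v_{j+1}]\subset[0,T]$. Then $0\le\Psi_\infty-\Psi(B)\le1/T$. The exceptional event is handled by H\"older's inequality and the first claim.
\end{proof}

\section{Distribution of the maximum of the partial sums}

In this section $y_h=\widehat{\varphi_a}(h)$, except under the sign $\E$. We write $\E_m$ and $\P_m$ for the uniform expectation and probability on $\Omega_m$. For a polynomial $P$ in the $y_h$, $-m/2<h\le m/2$, let $\|P\|$ be the sum of the absolute values of its coefficients. Since $Q^5s\le K\le\log m$ and $Q$ is large, \eqref{eq moments} gives
\begin{equation}\label{eq poly}
\big|\E_m[P]-\E[P]\big|\le m^{-1/4}\|P\|\le e^{-Q^5s/4}\|P\|\qquad(\deg P\le Q^{9/2}s).
\end{equation}
The letter $N$ now denotes a power of $2$. We put $\Bcal_N=\{h:N\le|h|<2N\}$, and add $h=0$ to $\Bcal_1$.

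\subsection{Exceptional elements $a\in\Omega_m$}
The following lemma replaces the tightness assumption.

\begin{lem}\label{lem good}
There is a set $\Gcal\subset\Omega_m$ with $\P_m(\Omega_m\setminus\Gcal)\le e^{-L/4}$ such that, for $a\in\Gcal$ and $t\in[0,1]$,
\begin{gather}
\Big|\sum_{h\in\Bcal_N}\gamma(h,t)y_h\Big|\le2(L/N)^{1/100}\qquad(L\le N<H),\label{eq block}\\
|S_m(a,t)-F(t)|\le s^{-2}.\label{eq trunc}
\end{gather}
\end{lem}

\begin{proof}
By Fourier inversion, $S_m(a,t)=\sum_{-m/2<h\le m/2}\gamma_m(h,t)y_h$, where
\[
\gamma_m(h,t)=\frac1m\sum_{0\le n\le mt}e_m(hn)=\gamma(h,t)+O(1/m).
\]
Let $b_h=1/(2\pi ih)$ for $0<|h|<H$. For $|h|\ge H$, let $b_h=1/(m(e_m(h)-1))$ if $-m/2<h\le m/2$, and $b_h=0$ otherwise. Thus $|b_h|\le1/(4|h|)$. For $N=2^jL$ with $j\ge0$, put $D_N(x)=\sum_{h\in\Bcal_N}b_hy_he(hx)$.

We let $\Gcal$ be the set where $\|D_N\|_\infty\le2^{-j/100}$ for all $j\ge0$. The sum in \eqref{eq block} has the form $D_N(x)-D_N(0)$. So has the contribution of $\Bcal_N$ to $S_m(a,t)$ when $N\ge H$. This gives \eqref{eq block}, and $S_m(a,t)-F(t)\ll H/m+L^{-3}$ on $\Gcal$, which implies \eqref{eq trunc}.

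The condition for $j=0$ always holds. For $j\ge1$, take $k=4+\lfloor L/(2j)\rfloor\le L$. The function $D_N^k$ has at most $4kN$ frequencies, so the Cauchy--Schwarz inequality gives
\[
\|D_N\|_\infty^{2k}\le4kN\int_0^1|D_N(x)|^{2k}dx.
\]
The integral is a polynomial of degree $2k$ in the $y_h$. Integration imposes one linear relation on the $2k$ frequencies, so its norm is at most $(2N)^{2k-1}(4N)^{-2k}\le1/N$. By Khintchine's inequality, its expectation in the model is at most $(k/N)^k\le2^{-jk}$. Hence \eqref{eq poly} gives
\[
\E_m\big[\|D_N\|_\infty^{2k}\big]\le4L^22^{j-jk}+4Lm^{-1/4}.
\]
We have $3j+L/2\le jk\le4j+L/2$, and we may assume $2^j\le m$. By Markov's inequality,
\[
\P_m\big(\|D_N\|_\infty>2^{-j/100}\big)\le4L^22^{-j-0.49L}+4L\,2^{L/100}m^{-0.17}.
\]
We sum over $1\le j\ll\log m$ and use $L\le2Q^{-3}\log m$.
\end{proof}

\subsection{The Laplace transform of the partial sums}

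\begin{pro}\label{pro transfer}
Let $t\in[0,1]$, $z\in\C$ with $|z|\le s$, and $\tau\in[-Q,Q]$. Let $\ell$ be a test form, and put $\Pi=\exp\big((1+i\tau)\langle F(t),z\rangle+\ell(Z)\big)$. Then
\[
\big|\E_m[\un_\Gcal\Pi]-\E[\Pi]\big|\le e^{-\sqrt s}\,\E[|\Pi|].
\]
\end{pro}

\begin{proof}
Write $\Pi=\exp(\sum_{|h|<H}w_hy_h)=\Pi_0\Pi_1$, where $\Pi_0$ contains the terms $|h|<L$. By \eqref{eq dh},
\begin{equation}\label{eq w low}
|w_h|\ll\frac{Qs}{1+|h|},\qquad|\Im w_h|\le Q(|\Re w_h|+1)\qquad(|h|<L).
\end{equation}
For $L\le N=2^jL<H$, put $Y_j=\sum_{h\in\Bcal_N}w_hy_h$. We claim that
\begin{equation}\label{eq w high}
|w_h|\ll Qs\,2^{j/200}/N\quad(h\in\Bcal_N),\qquad |Y_j|\ll Qs\,2^{-j/200}\quad\text{on }\Gcal.
\end{equation}
For the part coming from $F(t)$, this follows from \eqref{eq block}. For the part coming from $\ell$, it follows from \eqref{eq dh} and \eqref{eq block} if $N>s^{3/2}$, since then $T^{100}\le2^{j/200}$. If $N\le s^{3/2}$, it follows from $N|d_h|\ll s^{1/2}T^{101}$. Both \eqref{eq w low} and \eqref{eq w high} remain true when $w_h$ is replaced by $\Re w_h$.

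\smallskip
\emph{Step 1: high frequencies.} Let
\[
f(\zeta)=\exp\Big(\sum_j\zeta^{j+1}Y_j\Big)=\sum_{n\ge0}f_n\zeta^n,\qquad P_{\rm hi}=\sum_{n\le L}f_n.
\]
Then $\Pi_1=f(1)$, and $P_{\rm hi}$ is a polynomial of degree at most $L$ in the $y_h$. Its norm satisfies
\[
\|P_{\rm hi}\|\le2^L\exp\Big(\sum_j2^{-j-1}\|Y_j\|\Big)\le e^{O(L)}.
\]
Let $|\zeta|=\rho:=2^{1/400}$. By \eqref{eq w high}, $|f(\zeta)|\le e^{O(Qs)}$ on $\Gcal$. Cauchy's inequality then gives $|\Pi_1-P_{\rm hi}|\le\rho^{-L}e^{O(Qs)}$ on $\Gcal$.

In the model, $g(x)\le x^2/2$ and $\sum_{h\in\Bcal_N}|w_h|^2\ll s2^{-j/2}$ give $\E[|f(\zeta)|^2]\le e^{O(s)}$. Hence $\E[|f_n|^2]\le\rho^{-2n}e^{O(s)}$. In particular $\E[|P_{\rm hi}|^2]\le e^{O(s)}$, and the same holds for $\E_m$ by \eqref{eq poly}. We apply the Cauchy--Schwarz inequality on $\Omega_m\setminus\Gcal$ and recall that $L\ge Q^2s$. This gives
\begin{equation}\label{eq high}
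\E_m\big[|\un_\Gcal\Pi_1-P_{\rm hi}|\big]+\E\big[|\Pi_1-P_{\rm hi}|\big]\le e^{-cL}.
\end{equation}
The same construction applies to $|\Pi_1|$.

\smallskip
\emph{Step 2: low frequencies.} For $N<L$ put
\[
A_N=\exp\Big(\sum_{h\in\Bcal_N}w_hy_h\Big),\qquad M_N=\E[|A_N|],\qquad \Theta_N=\sum_{h\in\Bcal_N}|\Re w_h|\ll Qs,
\]
and let $M=\prod_NM_N=\E[|\Pi_0|]$. By \eqref{eq tilt}, $0\le\Theta_N-\log M_N\ll N\log(1+Qs/N)$. Thus
\begin{equation}\label{eq Theta}
e^{\Theta_N}\le M_Ne^{O(\sqrt{NL})},\qquad \prod_{N<L}e^{\Theta_N}\le Me^{O(Qs\log Q)}.
\end{equation}

Let $\eta=Q^{-1}(N/L)^{1/4}$. For $h\in\Bcal_N$ and complex $\theta$ with $|\Im\theta|\le2\eta$, \eqref{eq w low} gives
\begin{align*}
\Re(w_h\cos\theta)&\le\big((\Re w_h)^2+|w_h|^2\sinh^22\eta\big)^{1/2}\\
&\le|\Re w_h|\big(1+O(\sqrt{N/L})\big)+O(1).
\end{align*}
Shifting the contour, the $n$-th Fourier coefficient of $e^{w_h\cos\theta}$ is at most $e^{-2\eta|n|}$ times the exponential of the right side. Write $y_h=\cos\theta_h$, and expand
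\[
A_N=\sum_{\mathbf n\in\Z^{\Bcal_N}}\widehat A_N(\mathbf n)\prod_{h\in\Bcal_N}\cos(n_h\theta_h).
\]
With $|\mathbf n|=\sum|n_h|$, we obtain
\[
\sum_{\mathbf n}|\widehat A_N(\mathbf n)|e^{\eta|\mathbf n|}\le e^{\Theta_N+O(\sqrt{NL}+N\log(1/\eta))}\le M_Ne^{O(\sqrt{NL}\log Q)}.
\]

Let $P_N$ be the sum of the terms with $|\mathbf n|\le k_N:=Q^2L(N/L)^{1/4}$. Now $\cos n\theta$ is a polynomial in $\cos\theta$ of degree $|n|$ and norm at most $3^{|n|}$. So $P_N$ has degree at most $k_N$, and $\|P_N\|\le M_Ne^{O(k_N)}$. Since $\eta k_N=Q\sqrt{NL}$, we have, for all $y_h\in[-1,1]$,
\[
|A_N-P_N|\le\epsilon_NM_N,\qquad \epsilon_N:=e^{-Q\sqrt{NL}/2}.
\]
Make the same construction for $|A_N|$ and add $2\epsilon_NM_N$. This gives a real polynomial $P_N^*$, with the same bounds for its degree and norm, such that
\[
\max(|A_N|,|P_N|)\le P_N^*\le|A_N|+3\epsilon_NM_N.
\]
Put $P_{\rm lo}=\prod_NP_N$. Telescoping, and then using independence, we find
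\begin{equation}\label{eq low}
|\Pi_0-P_{\rm lo}|\le P^*:=\sum_N\epsilon_NM_N\prod_{N'\ne N}P^*_{N'},\qquad \E[P^*]\ll Me^{-Q\sqrt L/2}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $P$ be $P_{\rm lo}$ or $P^*$. Its degree is at most $\sum k_N\ll Q^4s$, and $\|P\|\le Me^{O(Q^4s)}$. By \eqref{eq Theta}, $|P|\le Me^{O(Qs\log Q)}$ for all $y_h\in[-1,1]$. So \eqref{eq high}, and \eqref{eq poly} applied to $PP_{\rm hi}$, give
\[
\E_m[\un_\Gcal P\,\Pi_1]=\E[P\,\Pi_1]+O(Me^{-cL}).
\]
The same holds with $|\Pi_1|$ in place of $\Pi_1$. Together with \eqref{eq low}, this yields
\[
\big|\E_m[\un_\Gcal\Pi]-\E[\Pi]\big|\le2\,\E[P^*]\,\E[|\Pi_1|]+O(Me^{-cL}).
\]
Since $\E[|\Pi|]=M\,\E[|\Pi_1|]\ge M$, the proposition follows.
\end{proof}

\subsection{The shape of a large path}
For $\eta>0$, let $\Delta(\eta)$ be the maximum of $|Z(v)-Z(v')|$ over $v,v'\in[0,T]$ with $|v-v'|\le\eta$. We call $a$ \emph{large} if $a\in\Gcal$ and $\max_t|F(t)|>V-s^{-2}$. A large element is \emph{regular} if:
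\begin{itemize}
\item[(R1)] $|F(t)|\le V-s^{-2}$ whenever $|t-1/2|\ge U$;
\item[(R2)] $\Delta(T)\le T^2$ and $\Delta(T^{-8})\le1/T$;
\item[(R3)] $|F(1/2)-Vn|\le s^{-3/4}$ for one of the four vectors $n\in\{\pm n_\beta,\pm n_{-\beta}\}$.
\end{itemize}
The vector $n$ is unique, and we call it the \emph{direction} of $a$.

\begin{pro}\label{pro regular}
The proportion of $a\in\Omega_m$ which are outside $\Gcal$, or large but not regular, is $O(\Pcal(V)e^{-cT})$.
\end{pro}

\begin{proof}
By \eqref{eq P}, and since $T$ is of the size of a fixed power of $s$, a bound $s^{O(1)}e^{-J-cT}$ is enough. For $\Omega_m\setminus\Gcal$ it follows from Lemma~\ref{lem good}, because $J\ll s$.

We have $|F'|\le2H=s^{O(1)}$. If (R1) fails, then $\langle F(t),n_\theta\rangle>V-1/s$ for one of $s^{O(1)}$ fixed pairs $(t,\theta)$ with $|t-1/2|\ge U$. By Markov's inequality and Propositions~\ref{pro transfer} and~\ref{pro away}, each pair contributes $\ll e^{\Gamma(t,\theta)-sV}\le e^{-J-T/4}$.

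Put $\zeta=r(|\Im F(1/2)|-W)$, and let $(\omega,\eta)$ be $(6,T)$ or $(T^4,T^{-8})$. For $|v-v'|\le\eta$ and $z\in\{\pm1,\pm i\}$, the test form $\ell(Z)=\omega\langle Z(v)-Z(v'),z\rangle$ has coefficients $d_h\ll\omega s\min(\eta/s^2,1/|h|)$. Since $g''\le1$,
\begin{align*}
\log\E\big[e^{\pm r\Im F(1/2)+\ell(Z)}\big]&\le\Lambda(r)+\sum_{h\ne0}\frac{s|d_h|}{|h|}+\sum_hd_h^2\\
&\le\Lambda(r)+O(\omega\eta\log s+\omega^2\eta).
\end{align*}
We apply Proposition~\ref{pro transfer}, and sum over the sign, over $z$, and over a fine net of $s^{O(1)}$ pairs $(v,v')$. In both cases we get
\begin{equation}\label{eq osc}
\E_m\big[\un_\Gcal\,e^{\zeta+\omega\Delta(\eta)/2}\big]\le e^{-J+O(T\log s)}.
\end{equation}

Let $a$ be large and satisfy (R1). Then
\begin{equation}\label{eq mid}
|F(1/2)|\ge V-s^{-2}-\Delta(T)/s.
\end{equation}
Since $|\Re F(1/2)|\le1/2$, this implies $\zeta\ge-2\Delta(T)-1$. Hence, if (R2) fails or if $\zeta>T^2$, one of the two exponents in \eqref{eq osc} is at least $T^2-1$. By Markov's inequality, such elements have proportion at most $e^{-J-T}$.

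For the remaining elements, $|\Im F(1/2)|=W+O(T^2/s)$. Then \eqref{eq mid} forces $|\Re F(1/2)|=1/2+O(VT^2/s)$, and (R3) holds.
\end{proof}

\subsection{A local limit theorem}
We regard $(Z(v_j))_{1\le j\le T^9}$ and $(B(v_j))_{1\le j\le T^9}$ as points of $\R^d$, with $d=2T^9$, and still denote them by $Z$ and $B$. Lipschitz constants refer to the $\ell^1$ norm on $\R^d$. The function $\Psi$ is $1$-Lipschitz.

\begin{pro}\label{pro local}
Let $|x|\le T$, and let $G:\R^d\to[0,1]$ be $T$-Lipschitz. Then
\[
\E_m\big[\un_\Gcal\,\un_{\xi+\Psi(Z)>x}\,\un_{\Psi(Z)\le T^2}\,G(Z)\big]=\tfrac14\Pcal(V)e^{-x}\Big(\E\big[e^{\Psi(B)}G(B)\big]+O(1/Q)\Big).
\]
\end{pro}

We deduce this from the following lemma.

\begin{lem}\label{lem local}
Let $|x|\le T^3$, and let $G:\R^d\to[0,1]$ be $2T$-Lipschitz. Then
\begin{equation}\label{eq local}
\E_m\big[\un_\Gcal\un_{\xi>x}G(Z)\big]=\tfrac14\Pcal(V)e^{-x}\Big(\big(1+O(1/Q)\big)\E[G(B)]+O(T^{-70})\Big).
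\end{equation}
Moreover,
\begin{equation}\label{eq local tail}
\E_m\big[\un_\Gcal\un_{\xi>x}\,e^{3\Psi(Z)/2}\big]\ll T^9\,\Pcal(V)e^{-x}.
\end{equation}
\end{lem}

\begin{proof}
Let $\chi(y)=e^{-y}\un_{y>0}$, so that $\un_{\xi>x}=e^{-x}e^\xi\chi(\xi-x)$. By Graham and Vaaler \cite{GV81}, there are continuous integrable functions $\chi^-\le\chi\le\chi^+$ with $\int(\chi^+-\chi^-)\ll1/Q$, whose transforms $\widehat{\chi^\pm}(\tau)=\int\chi^\pm(y)e^{-i\tau y}dy$ vanish outside $[-Q,Q]$. Note that $\widehat{\chi^\pm}(\tau)=(1+i\tau)^{-1}+O(1/Q)$. Define two finitely supported real measures on $\R^d$ by
\[
\mu^\pm(G)=\frac{\sqrt{2\pi}\,\Sigma}{\E[e^\xi]}\;\E_m\big[\un_\Gcal\,e^\xi\chi^\pm(\xi-x)\,G(Z)\big].
\]

By Proposition~\ref{pro transfer}, formula \eqref{eq Gauss} stays true when the expectation in its numerator is replaced by $\E_m[\un_\Gcal\,\cdot\,]$. Fourier inversion then gives, for every test form $\ell$,
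\begin{equation}\label{eq mu}
\mu^\pm(e^\ell)=\big(A^\pm+O(s^{-1/6})\big)\E[e^{\ell(B)}].
\end{equation}
Here
\[
A^\pm=\frac{\Sigma}{\sqrt{2\pi}}\int_\R\widehat{\chi^\pm}(\tau)e^{-i\tau x-\tau^2\Sigma^2/2}d\tau=1+O(1/Q)
\]
does not depend on $\ell$. For $\ell(Z)=\frac32\langle Z(v_j),n_{\pm\beta}\rangle$ we have $\E[e^{\ell(B)}]\le1$. Summing over $j$ and the sign, and using the first claim of Proposition~\ref{pro Gauss}, we get \eqref{eq local tail}. Since $|\chi^\pm|\le2\chi^+-\chi^-$, the case $\ell=0$ shows that $\mu^\pm$ has total variation $O(1)$.

To prove \eqref{eq local}, it is now enough to show that
\begin{equation}\label{eq mu G}
\mu^\pm(G)=A^\pm\E[G(B)]+O(T^{-70}).
\end{equation}
By dominated convergence, we can assume that $G$ has compact support. By \eqref{eq mu}, the entire function
\[
R(\omega)=\frac{\int e^{\omega\cdot z}d\mu^\pm(z)}{\E[e^{\omega\cdot B}]}-A^\pm=\sum_{\mathbf k}R_{\mathbf k}\,\omega^{\mathbf k}
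\]
is $O(s^{-1/6})$ on the polydisc of radius $T^{90}$ in $\C^d$. So $R_{\mathbf k}\ll s^{-1/6}T^{-90|\mathbf k|}$.

Let $\rho=T^{90}/(2d)$. Convolve $G$ in each variable with a probability density whose Fourier transform is supported in $[-\rho,\rho]$ and whose first absolute moment is $O(1/\rho)$. The result $G_1$ satisfies $|G-G_1|\ll Td/\rho\ll T^{-70}$. By Bernstein's inequality, $|\partial^{\mathbf k}G_1|\le\rho^{|\mathbf k|}$. Writing $G_1$ as a Fourier integral and expanding $R$, we obtain
\[
\mu^\pm(G_1)-A^\pm\E[G_1(B)]=\sum_{\mathbf k}R_{\mathbf k}\,\E[\partial^{\mathbf k}G_1(B)]\ll s^{-1/6}\Big(1-\frac1{2d}\Big)^{-d}\ll s^{-1/6}.
\]
With the bound for the total variation, this proves \eqref{eq mu G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro local}]
Write $\Psi=\Psi(Z)$. For an integer $0\le k\le T^2$, \eqref{eq local tail} gives
\[
\P_m\big(\Gcal,\ \xi>x-k-1,\ \Psi\ge k\big)\ll T^9e^{-k/2}\,\Pcal(V)e^{-x}.
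\]
So the range $20\log T<\Psi\le T^2$ contributes $O(\Pcal(V)e^{-x}/T)$.

Let $f_j(y)=(1-|Ty-j|)_+$ for $0\le j\le\lceil20T\log T\rceil$. The sum of these functions is at most $1$, equals $1$ on $[0,20\log T]$, and vanishes beyond $T^2$. Moreover
\[
f_j(\Psi)\un_{\xi>x-(j-1)/T}\le f_j(\Psi)\un_{\xi+\Psi>x}\le f_j(\Psi)\un_{\xi>x-(j+1)/T}.
\]
Apply \eqref{eq local} to $f_j(\Psi)G$ and sum over $j$. Both the upper and the lower bound become
\[
\tfrac14\Pcal(V)e^{-x}\Big(\big(1+O(1/Q)\big)\E\Big[e^{\Psi(B)}G(B)\sum_jf_j(\Psi(B))\Big]+O(T^{-40})\Big).
\]
By the first claim of Proposition~\ref{pro wedge}, the expectation is bounded, and replacing $\sum_jf_j$ by $1$ costs $O(T^{-10})$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm main} and \ref{thm structure}}

\begin{proof}[Proof of Theorem \ref{thm main}]
By \eqref{eq trunc}, every $a\in\Gcal$ with $\M(\varphi_a)>V$ is large. By Proposition~\ref{pro regular}, we only have to count regular elements.

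Let $a$ be regular, of direction $n_\beta$. For $|t-1/2|\le U$, (R2) and (R3) give $|F(t)-Vn_\beta|\le2s^{-3/4}$. Hence $|F(t)|=\langle F(t),n_\beta\rangle+O(s^{-3/2})$. By \eqref{eq mirror} and \eqref{eq trunc}, for $0\le v\le T$,
\begin{equation}\label{eq linear}
\max_\pm\,s\Big(\Big|S_m\Big(a,\frac12\pm\frac{2v}{\sigma^2s^2}\Big)\Big|-V\Big)=\xi+\psi(Z(v))+O(s^{-1/2}).
\end{equation}
With (R1) and (R2), this gives
\[
s\big(\M(\varphi_a)-V\big)=\xi+\Psi(Z)+O(1/T),\qquad\Psi(Z)\le T^2.
\]

Conversely, let $a\in\Gcal$ with $\xi+\Psi(Z)>0$. Then $\langle F(t),n_\beta\rangle>V$ for some $t$ with $|t-1/2|\le U$, so $a$ is large. If $a$ is regular, its direction is $n_\beta$. Indeed, the three other directions $n$ satisfy $\langle Vn,n_\beta\rangle\le V\cos2\beta=V-1/(2V)$.

We can therefore bound our count from both sides by Proposition~\ref{pro local}, with $G=1$ and $x=O(1/T)$. By Proposition~\ref{pro wedge}, the regular elements of direction $n_\beta$ with $\M(\varphi_a)>V$ have proportion
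\[
\tfrac14\Pcal(V)\big(\Rcal(V)+O(1/Q)\big).
\]
In the same way, use \eqref{eq linear} with $v=0$ and \eqref{eq local} with $G=1$. The regular elements of direction $n_\beta$ with $|S_m(a,1/2)|>V$ have proportion $\frac14\Pcal(V)(1+O(1/Q))$.

The substitutions $y_h\mapsto-y_h$ and $y_h\mapsto y_{-h}$, for $|h|<H$, replace $F$ by $-F$ and $\overline F$. They preserve \eqref{eq poly} and \eqref{eq block}, and hence Proposition~\ref{pro transfer} and its consequences. So the same estimates hold for each of the four directions. Since $1/Q\ll\varepsilon$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm structure}]
If $a$ is regular and $\M(\varphi_a)>V$, then $|t_a-1/2|<U$ by (R1) and \eqref{eq trunc}. So the first claim follows from (R2), (R3), Proposition~\ref{pro regular} and Theorem~\ref{thm main}.

For the second claim it suffices, as above, to treat the direction $n_\beta$. Put $v(a)=\frac12\sigma^2s^2|t_a-1/2|$. Fix $x\ge0$ and $w,\eta>0$, and let
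\[
D(Z)=\max_{v_j\le w}\psi(Z(v_j))-\max_{w\le v_j\le T}\psi(Z(v_j)).
\]
For large $V$, \eqref{eq linear} and (R2) show that $D(Z)>\eta$ implies $v(a)<w$, and that $D(Z)<-\eta$ implies $v(a)>w$. So $\un_{v(a)\le w}$ lies between two $O(1/\eta)$-Lipschitz functions of $D(Z)$, which agree with $\un_{D(Z)>0}$ when $|D(Z)|\ge2\eta$. We apply Proposition~\ref{pro local} to these two functions.

As $V\to\infty$ we have $\beta\to0$, and $\psi(B(v))$ tends to a linear Brownian motion with drift $-1$. This process attains its maximum $y^*$ at a unique time $v^*$. By Williams' decomposition \cite{Wil74}, $y^*$ has density $2e^{-2y}$, and given $y^*=y$, the time $v^*$ is distributed as the hitting time of $y$ by a Brownian motion with drift $+1$. So $(y^*,v^*)$ has density $2y(2\pi v^3)^{-1/2}e^{-(y+v)^2/(2v)}$.

Proposition~\ref{pro wedge} provides uniform integrability, and $\Rcal(V)\to2$. Let $V\to\infty$ and then $\eta\to0$. The conditional probability that $s(\M(\varphi_a)-V)>x$ and $v(a)\le w$ tends to
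\[
\tfrac12e^{-x}\,\E\big[e^{y^*}\un_{v^*\le w}\big]=e^{-x}\int_0^{w}\frac{e^{-v/2}}{\sqrt{2\pi v}}\,dv.
\]
Since $s\sim\pi\Jcal$ by \eqref{eq saddle}, this completes the proof.
\end{proof}

\section{The assumption and the range}

\subsection{Examples}\label{sec examples}
Let $m=p$ be a large prime. Every family listed in \cite[Section 1.2]{Leb26} satisfies (Law$_K$) with $K=\log p/\log\log p$. For the following families, indexed by $a\in\F_p^*$, one can take $K=\frac12\log p$.

\emph{Birch sums.} For $\varphi_a(n)=e_p(n^3+an)$, formula \eqref{eq moments} holds for $k\le\frac12\log p$, with the Sato--Tate law and error $O(k2^kp^{-1/2})$. This is proved in \cite{Lam20} (Lemma 4.1 of the arXiv version), using the work of Perret-Gentil \cite{PG17}.

\emph{Kloosterman sums.} Let $\varphi_a(n)=e_p(an+b\overline n)$ and $\varphi_a(0)=0$, with $b\in\F_p^*$ fixed. The same estimate holds uniformly in $b$, and hence also for the family indexed by $(a,b)$; see \cite{PG17} and \cite[(3.11)]{GL21}. We recall the reason. Distinct translates of the Kloosterman sheaf have independent monodromy groups $\mathrm{SL}_2$ \cite{KS16}. A tensor product of $k$ translates has rank $2^k$, at most $k$ finite singularities, all tame, and slopes at most $1/2$ at infinity. Deligne's theorem and the Euler--Poincar\'e formula then give the stated error.

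\emph{Quadratic Gauss sums.} With the normalization of \cite{Leb26}, we have $\widehat{\varphi_a}(h)=\big(\frac{a-h}p\big)$. Weil's bound gives \eqref{eq moments} with $\X$ uniform on $\{\pm1\}$ and error $O(kp^{-1/2})$. Here \eqref{eq edge} holds with $\alpha=0$ and $b=1/2$.

\subsection{Proof of Theorem \ref{thm optimal}}
We use the classical construction of $K$-wise independent signs by linear algebra (see \cite{ABI86}). We can assume that $K$ is an integer. Let $n=AK$, where $A$ is a large even constant. There are $n$ odd integers $h$ with $|h|<n$.

Let $d$ be minimal with $2^d>\sum_{j<K}\binom nj$, so that $2^d\le2(eA)^K$. A greedy choice gives vectors $x_h\in\F_2^d$, indexed by these $h$, any $K$ of which are linearly independent. Let $\Omega_m=\F_2^d\times\{\pm1\}^{m-n}$. For $a=(u,\epsilon)\in\Omega_m$, define $\varphi_a$ through its Fourier transform. We set
\[
\widehat{\varphi_a}(h)=\operatorname{sgn}(h)(-1)^{u\cdot x_h}\qquad(h\text{ odd},\ |h|<n),
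\]
and take the coordinates of $\epsilon$ as the other $m-n$ values. Any $K$ of the values $\widehat{\varphi_a}(h)$ are independent uniform signs. So \eqref{eq moments} holds with no error term.

When $u=0$, the odd frequencies $|h|<n$ contribute $\frac1\pi(\log2n+\gamma)+o(1)$ to $\Im S_m(a,1/2)$. The other frequencies contribute a nonnegative amount for at least half of the $\epsilon$. Hence, for $V=\frac1\pi\log n$,
\[
\Ncal_m(V)\ge2^{-d-1}\ge\tfrac14(eA)^{-K}.
\]
On the other hand, $\Jcal(V)\sim A_0AK$ as $K\to\infty$. If $A$ is large enough, we obtain $\Ncal_m(V)\ge e^{-\Jcal(V)/2}$. \qed

\end{document}
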